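# Regularity of Unambiguous Linear Grammars Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is decidable, and in coRP, whether an unambiguous linear context-free grammar generates a regular language. More generally, we decide whether a linear grammar with rational weights is equivalent to a weighted finite automaton. In our method, one half of the input is absorbed into the weights, which yields a finite automaton over a skew field. We attach to each grammar a space of residuals, its *core*, and prove that the behaviour is finite-state exactly when the dimension of the core is below a fixed polynomial. We also obtain a polynomial-time recognizability test for unambiguous rational relations of any fixed arity.

## 1 Introduction

A machine with an unbounded store may still have a finite-state behaviour. The *regularity problem* asks whether a given machine does. It is undecidable for context-free grammars [3], even for linear ones [2], and decidable for deterministic pushdown automata [15, 16]. Unambiguous grammars lie between these two cases. To our knowledge their regularity problem has remained open, even for linear grammars, that is, for one-turn pushdown machines.

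In this paper we solve the linear case. Our construction resembles the effectful state machines of Goncharov, Milius and Silva [10]. They treat a machine as a finite automaton whose transitions carry an effect, and compute its behaviour by a generalized determinization. In particular, a store combined with weights gives again a weighted automaton, over a larger semiring [10, Section 6].

Our construction can be described in these terms, with an unusual effect. A linear grammar emits letters on two sides. We regard the left side as the input and *everything emitted on the right as the effect*. The larger semiring then embeds in a skew field with a valuation, so determinization takes place in a space of finite dimension. Doing this for each side gives the following results.

- A series computed by a linear grammar of size $n$, over any field, is rational iff its core has dimension $O(n^{12})$ (Theorem 4.3).
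- Rationality over $\mathbb Q$, and regularity for unambiguous linear grammars, are in coRP (Theorem 5.1).
- If the language of an unambiguous linear grammar is regular, its minimal automaton has at most doubly exponential size (Corollary 5.2).
- Recognizability of unambiguous and weighted multi-tape automata is decidable in polynomial time for a fixed number of tapes (Theorem 6.1).

We do not settle the problem for unambiguous grammars that are not linear.

**Related work.** Stearns [15] proved decidability for deterministic pushdown automata, and Valiant [16] gave a doubly exponential bound. Equality of an unambiguous language with a *given* regular language is decidable by counting [14], so regularity is semi-decidable. What was missing is a bound on the automaton. For arbitrary context-free grammars no recursive bound exists [13]. Diekert, Kopecki and Mitrana [8] decide regularity for one family of unambiguous linear languages, the hairpin completions of regular languages.

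Recognizability of *deterministic* rational relations is decidable [6]. Bergsträßer and Ganardi [4] obtain polynomial time for arity two and randomized exponential time for higher arity. They reduce the problem to equivalence, as we do in Section 6.

Embedding weights in a skew field is the idea of Harju and Karhumäki [11], who used it to decide equivalence of multi-tape automata. Worrell [17] made that test efficient by randomization, and Arvind, Chatterjee and Mukhopadhyay [1] derandomized it. We also use Fitting's lemma and a classical argument on matrix pencils, and include the proofs we need.

**Appendix.** The proofs of three auxiliary lemmas are in Appendix A.

## 2 Linear Grammars, Algebraically

Fix a field $K$ and a finite alphabet $A$. Let $F=K\langle A\rangle$ be the algebra of noncommutative polynomials, and let $F_{<j}$ be the span of the words shorter than $j$. A *series* is a map $f:A^*\to K$, which we extend linearly to $F$. Its *order* is the least length of a word on which it is nonzero. Its *left residuals* are the series $f(g\,\cdot):w\mapsto f(gw)$ for $g\in F$.

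We use the following standard facts [5]. A series is *rational* if a weighted finite automaton computes it. This holds iff its left residuals form a space of finite dimension, called its *rank*. It also holds iff the series vanishes on a two-sided ideal of finite codimension. A language is regular iff its characteristic series is rational. If that series has rank $r$, the minimal deterministic automaton has at most $2^r$ states.

**Definition 2.1 (Linear system).** A *linear system* of size $n$ consists of a row $\lambda$, a column $\gamma$, and matrices $L_a,R_a\in M_n(K)$ for $a\in A$. It defines $y:A^*\to K^n$ by
$$y(\epsilon)=\gamma,\qquad y(w)=L_a\,y(w')+R_b\,y(w'')\quad\text{for } w=aw'=w''b,$$
and it *computes* $f=\lambda y$. Exchanging $L$ and $R$ gives the *mirror* system, which computes the reversal of $f$.

A polynomial has *size* at most $p$ if its coefficients are $\alpha\mu(w)\beta$, where $\mu$ is a monoid morphism that sends letters to strictly upper triangular $p\times p$ matrices. This is an acyclic weighted automaton. Sizes add under products, and an affine form $c_\epsilon+\sum_a c_a a$ has size at most 2.

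**Lemma 2.2.** *A weighted linear grammar without cycles of unit productions can be converted in polynomial time into a linear system. In particular, this applies to the characteristic series of an unambiguous linear grammar.*

**Lemma 2.3.** *Let $f$ be computed by a linear system of size $n$, and let $g,g'\in F$ have size at most $p$.*

1. *The series $z\mapsto f(gzg')$ is computed by a linear system of size $n(p+1)^2$.*
2. *The value $f(g)$ can be computed with polynomially many arithmetic operations.*

**Remark 2.4.** In a finite-dimensional space of series, the nonzero elements have bounded order. So if $f$ is rational, any sequence of left residuals whose orders tend to infinity is eventually zero.

## 3 The Right Half of a Word as an Effect

Fix a linear system of size $n$. Choose a skew field $D$ that contains $F$ and has $K$ in its centre. One exists by the Malcev–Neumann construction [7]. Put $\mathcal O=D[[t]]$ and $E=D((t))$, with $t$ central. Write $\bar w\in D$ for the reversal of the word $w$. For a series $g$ put
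$$g^\vee=\sum_w g(w)\,\bar w\,t^{|w|}\in\mathcal O .$$
The $t$-adic valuation of $g^\vee$ is the order of $g$.

**Definition 3.1 (Effectful automaton).** Let $\mathbf R=\sum_b R_b\,\bar b\,t$ and $G=(1-\mathbf R)^{-1}$. The *effectful automaton* of the system is the algebra morphism
$$\psi:F\to M_n(\mathcal O),\qquad \psi(a)=G L_a .$$

A transition reads one letter on the left, and its weight records what has been emitted on the right in the meantime. In the terms of [10], this is an automaton for the semimodule monad of $\mathcal O$. Its determinization acts on rows.

For a left subspace $V\subseteq E^{1\times n}$ and $S\subseteq F$, let $V\psi(S)$ be the span of all $v\psi(g)$ with $v\in V$ and $g\in S$. Each chain below is constant once two consecutive terms agree, so counting dimensions gives:

- **(C1)** $V\psi(F)=V\psi(F_{<n})$.
- **(C2)** If $V\psi(S)\subseteq V$, then the chain $V\psi(S)^j$ is constant from $j=n$ on.

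For the other side we work with series and their Cauchy product. Put $\varphi(b)=(1-\sum_a L_a a)^{-1}R_b$, and extend it to words by $\varphi(vv')=\varphi(v')\varphi(v)$.

**Lemma 3.2 (Splitting).** *Let $z\in F$ satisfy $y(z)=0$. There are $\Phi,\Psi:A^*\times A^*\to K^n$ and $e\in\mathcal O^n$ such that, for all words $u,v$,*
$$y(uzv)=\Phi(u,v)+\Psi(u,v),\qquad \Psi(u,\cdot)^\vee=\psi(u)\,e,\qquad \Phi(\cdot,v)=\varphi(v)\,\Phi(\cdot,\epsilon).$$
*If $y(zv')=0$ for all prefixes $v'$ of $v$, then $\Psi(\cdot,v)=0$. If $y(u'z)=0$ for all suffixes $u'$ of $u$, then $\Phi(u,\cdot)=0$. Passing to the mirror system exchanges the roles of $\Phi$ and $\Psi$.*

*Proof.* The function $Y(u,v)=y(uzv)$ satisfies
$$Y(au,vb)=L_aY(u,vb)+R_bY(au,v).\tag{3.1}$$
A solution of (3.1) is determined by its values on the pairs with $u=\epsilon$ or $v=\epsilon$, and these can be chosen freely. Let $\Psi$ and $\Phi$ be the solutions with
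$$\Psi(u,\epsilon)=0,\quad \Psi(\epsilon,v)=y(zv),\qquad \Phi(\epsilon,v)=0,\quad\Phi(u,\epsilon)=y(uz).$$
These choices are consistent at $(\epsilon,\epsilon)$ because $y(z)=0$. They give $Y=\Phi+\Psi$.

Summing (3.1) over the second argument yields
$$\Psi(au,\cdot)^\vee=L_a\Psi(u,\cdot)^\vee+\mathbf R\,\Psi(au,\cdot)^\vee .$$
Hence $\Psi(u,\cdot)^\vee=\psi(u)e$ with $e=\Psi(\epsilon,\cdot)^\vee$. The formula for $\Phi$ is symmetric. The vanishing statements follow from (3.1) by induction on $|u|+|v|$. ∎

The algorithm will need a bound on orders. It rests on the following substitute for Cramer's rule.

**Lemma 3.3.** *There are words $u_1,\dots,u_r$ of length less than $n$, with $r\le n$, such that every row $\lambda\psi(u)$ is a left linear combination of the rows $\lambda\psi(u_i)$ with coefficients of valuation at least $-n^3$.*

**Proposition 3.4.** *A nonzero series computed by a linear system of size $n$ has order less than $8n^3$.*

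*Proof.* Take the words $u_i$ of Lemma 3.3 and their mirror counterparts $v_i$. Let $\Theta:F\to K^{2n^3}$ be the linear map that lists $y(u'z)$ and $y(zv')$, where $u'$ ranges over the suffixes of the $u_i$ and $v'$ over the prefixes of the $v_i$. There is $\ell\le 2n^3$ with $\Theta(F_{<\ell+1})=\Theta(F_{<\ell})$.

Suppose that $f$ has order $N\ge 8n^3$. Write a shortest word of its support as $u_0z_0v_0$, with $|z_0|=\ell$ and $|u_0|,|v_0|\ge 3n^3$. Choose $z\in z_0+F_{<\ell}$ with $\Theta(z)=0$, and put $N'=N-\ell$. Then $f(u_0zv_0)\neq0$, while $f(uzv)=0$ whenever $|u|+|v|<N'$.

Apply Lemma 3.2 to $z$. We have $\Phi(u_i,\cdot)=0$. So $\lambda\psi(u_i)e=f(u_iz\,\cdot)^\vee$, which has valuation greater than $N'-n$. By Lemma 3.3, $\lambda\psi(u_0)e$ has valuation greater than $N'-n-n^3$, and this exceeds $|v_0|=N'-|u_0|$. Therefore $\lambda\Psi(u_0,v_0)=0$. By symmetry $\lambda\Phi(u_0,v_0)=0$. Hence $f(u_0zv_0)=0$, a contradiction. ∎

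## 4 The Core of a Linear System

**Definition 4.1 (Core).** Let $I$ be the ideal of all $g\in F$ that have no constant term and vanish under the substitution $a\mapsto L_a$. Let $J$ be the reversal of the corresponding ideal of the mirror system. The *core* is
$$\mathcal W=\operatorname{span}\{\,z\mapsto f(gzg')\;:\;g\in I^n,\ g'\in J^n\,\}.$$

Both ideals have codimension at most $n^2+1$. Since $\psi(a)\equiv L_a \pmod t$, we have
$$\psi(I)\subseteq t\,M_n(\mathcal O).\tag{4.1}$$
Informally, reading an element of $I$ on the left forces a letter to be emitted on the right.

We need generators of $I$ [5, Chapter 2]. Choose a prefix-closed set $\mathcal B$ of words that is a basis of $F/I$. For each $wa\notin\mathcal B$ with $w\in\mathcal B$, take the unique element of $I$ in $wa+\operatorname{span}\mathcal B$. The set $S$ of these elements generates $I$ as a right ideal. Every linear combination of them has size at most $n^2+2$: use the prefix tree of $\mathcal B$ and one further state.

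**Example 4.2.** The palindromes of length exactly $2k$ over two letters have a system of size $3k+1$. Their series has rank at least $2^k$, but its core is zero. The grammar $X\to aXa\mid\epsilon$ uses an unbounded stack, but its core has dimension at most 2. The core of $X\to aXb\mid\epsilon$ has infinite dimension.

So the rank of a rational behaviour may be exponential. The main result of this section says that the core stays small.

**Theorem 4.3 (Core theorem).** *Let $f$ be computed by a linear system of size $n$, and let $m=448\,n^{12}$. The following are equivalent.*

1. *$f$ is rational.*
2. *$\dim\mathcal W\le m$.*
3. *$f$ has rank at most $(|A|+1)^{\ell}$, where $\ell=m+2n(n^2+1)$.*

The proof requires some preliminaries. We first find a few small polynomials whose powers detect all of $I^n$. We then show that they act on a rational $f$ with small degree.

### 4.1 Probes

Let $c$ be a sufficiently large finite family of central indeterminates. We extend scalars to $K'=K(c)$, and use $D(c)$ and $E'=D(c)((t))$ in place of $D$ and $E$. Note that $E'$ contains $E(c)$.

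**Lemma 4.4.** *There are $h_1,\dots,h_n\in K'I$ of size at most $3n^3$ with the following property. If $e\in E'^{\,n}$ satisfies $\lambda\psi(h_i)^je=0$ for all $i$ and all large $j$, then $\lambda\psi(g)e=0$ for all $g\in K'I^n$.*

*Proof.* Let $W$ be the span of $SF_{<n}$. By (C1), $V\psi(I)=V\psi(W)$ for every subspace $V$. Hence $U=E\lambda\psi(I^n)$ equals $E\lambda\psi(W^n)$. Consider
$$\omega(c)=\Bigl(\sum_{g\in S}c_g\,g\Bigr)\prod_{l=1}^{n-1}\Bigl(c_{l,\epsilon}+\sum_a c_{l,a}\,a\Bigr).$$
It has size at most $3n^2$, and its coefficients as a polynomial in $c$ span $W$. Using disjoint copies $c^{i,l}$ of the indeterminates, put
$$h_i=\omega(c^{i,1})\cdots\omega(c^{i,n}).$$

*The rows $\lambda\psi(h_i)$ span $E(c)U$.* Let $V_i$ be the span of the first $i$ of them. It is defined by linear equations that do not involve the indeterminates of $h_{i+1}$. If $\lambda\psi(h_{i+1})\in V_i$, then comparing coefficients gives $\lambda\psi(W^n)\subseteq V_i$. So $\dim V_i$ increases until $V_i=E(c)U$, and this happens by $i=n$.

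*For $h=h_i$, the row $\lambda\psi(h)$ is a combination of the rows $\lambda\psi(h)^j$ with $j>k$, for every $k$.* Put $M_l=\psi(\omega(c^{i,l}))$. Let $\tau$ be the automorphism of $E(c)$ that sends $c^{i,l}$ to $c^{i,l-1}$, with $l$ read modulo $n$, and fixes $E$ and the other indeterminates. The map $T(v)=\tau(v)M_n$ on rows is semilinear, and
$$T^n(v)=v\,M_1\cdots M_n=v\,\psi(h).$$
The images of the powers of $T$ form a decreasing chain of subspaces, which is constant from $T^n$ on. So right multiplication by $\psi(h)$ is bijective on its own image. It is therefore bijective on the invariant subspace spanned by the rows $\lambda\psi(h)^j$ with $j\ge1$. This proves the claim.

Under the hypothesis of the lemma, the second claim gives $\lambda\psi(h_i)e=0$ for all $i$. The first claim then gives $Ue=0$. ∎

### 4.2 The Degree of a Probe

**Construction 4.5.** Let $h\in I$ have size less than $p$, with data $\alpha,\mu,\beta$. For a central indeterminate $\sigma$, define $p\times p$ matrices, indexed from 0, by
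$$P_a=\begin{pmatrix}\sigma\,\alpha\mu(a)\beta&\alpha\mu(a)\\ \sigma\,\mu(a)\beta&\mu(a)\end{pmatrix}.$$
They are strictly upper triangular modulo $\sigma$. So $\mathcal P(g)=\sum_w g(w)P_w$ converges for every series $g$, and $\mathcal P$ respects Cauchy products. Cutting paths at their visits to state 0 gives
$$\mathcal P(g)_{0\nu}=\sum_{j\ge0}\sigma^j\,g(h^j\alpha_\nu),\tag{4.2}$$
where $\alpha_0=1$ and $\alpha_\nu=\sum_{w\ne\epsilon}(\alpha\mu(w))_\nu\,w$ for $\nu>0$. The same holds for series with vector or matrix coefficients over $\mathcal O$.

**Lemma 4.6.** *Let $f$ be rational and let $h\in I$ have size less than $p$. There is a monic $\chi\in K[x]$ of degree $np^2+n+1$ such that $f(\chi(h)\,w)=0$ for all $w\in F$.*

*Proof.* Put $Y_u=y(u\,\cdot)^\vee$. Put $\delta(\epsilon)=0$ and $\delta(au)=y(au)-L_ay(u)$. As in Lemma 3.2, we have $Y_{au}=L_aY_u+\mathbf RY_{au}+\delta(au)$. By induction,
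$$Y_u=\psi(u)Y_\epsilon+\sum_{u=u_1u_2}\psi(u_1)\,G\,\delta(u_2).$$
Applying $\mathcal P$ and (4.2) gives
$$\sum_j\sigma^jY_{h^j}=\Bigl(\sum_j\sigma^j\psi(h)^j\Bigr)\Bigl(Y_\epsilon+\sum_\nu\psi(\alpha_\nu)\,G\,\mathcal P(\delta)_{\nu0}\Bigr).\tag{4.3}$$

Apply $\mathcal P$ to the identity $y=\gamma+\sum_a L_a\,a\,y+\sum_b R_b\,y\,b$. This gives a square linear system for the $np^2$ entries of $\mathcal P(y)$. Its coefficients lie in $K[\sigma]$ and have degree at most 1, and its matrix is unipotent at $\sigma=0$. Let $\pi=\sum_i\pi_i\sigma^i$ be its determinant, so that $\pi_0=1$ and $\deg\pi\le np^2$. By Cramer's rule, $\pi\mathcal P(y)$ is polynomial of degree at most $np^2$. Hence $\pi\mathcal P(\delta)$ is polynomial of degree at most $d_0=np^2+1$.

Multiply (4.3) by $\pi$ and put $\chi_j(x)=\sum_i\pi_ix^{j-i}$. We obtain a vector $e\in\mathcal O^n$ such that
$$f(\chi_j(h)\,\cdot)^\vee=\lambda\,\psi(h)^{j-d_0}\,e\qquad\text{for all } j\ge d_0.$$
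By (4.1), the orders of these residuals tend to infinity. By Remark 2.4, they vanish for large $j$. Now apply (C2) to $V=\sum_iE\lambda\psi(h)^i$ and $S=\{h\}$. It shows that they already vanish for $j=d_0+n$. Take $\chi=\chi_{d_0+n}$. ∎

### 4.3 Proof of the Core Theorem

*Proof of Theorem 4.3.* The implication (3) ⇒ (1) is trivial.

(2) ⇒ (3). The set $\mathfrak K=\{z: f(I^nzJ^n)=0\}$ is a two-sided ideal of codimension $\dim\mathcal W\le m$. Modulo an ideal of codimension at most $k$, every word of length $k$ is a combination of shorter words.

Cut a word of length $\ell$ into $n$ blocks of length $n^2+1$, one block of length $m$, and $n$ more blocks of length $n^2+1$. Subtract shorter words from each block so that the blocks lie in $I$, $\mathfrak K$ and $J$ respectively, and multiply out. This shows that the word is a combination of shorter words modulo the ideal $I^n\mathfrak KJ^n$. So the quotient by this ideal is spanned by the words shorter than $\ell$. Since $f$ vanishes on the ideal, (3) follows.

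(1) ⇒ (2). Extending scalars preserves rationality and $\dim\mathcal W$. So we may assume that the probes of Lemma 4.4 exist over $K$, both for the system and for its mirror. We exhibit at most $m$ linear conditions on $z\in F$ that force $z\in\mathfrak K$.

First impose $y(z)=0$, and let $\Phi,\Psi,e$ be as in Lemma 3.2. Put $p=4n^3$. Fix a probe $h=h_i$, with its morphism $\mathcal P$ from Construction 4.5 and its polynomial $\chi$ from Lemma 4.6.

Let $\varrho_v\in K[[\sigma]]^{1\times np}$ be row 0 of $\mathcal P(\lambda\varphi(v))$. Let $\xi$ be column 0 of $\mathcal P(\Phi(\cdot,\epsilon))$. By Lemma 3.2 and (4.2),
$$\sum_j\sigma^j\,\lambda\Phi(h^j,v)=\varrho_v\,\xi .\tag{4.4}$$
The rows $\varrho_v$ do not depend on $z$, and $\varrho_{bv}=\varrho_v\,\mathcal P(\varphi(b))$. As in (C1), there is a set $B$ of at most $np$ words, each shorter than $np$, whose rows span all the $\varrho_v$ over $K((\sigma))$. Impose the following conditions:

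- (a) $y(zv')=0$ for every prefix $v'$ of a word in $B$;
- (b) $f(h^jzv)=0$ for all $v\in B$ and all $j<\deg\chi$.

Let $v\in B$. By (a), $\Psi(\cdot,v)=0$. By (b) and Lemma 4.6, $f(h^jzv)=0$ for *all* $j$. Hence $\lambda\Phi(h^j,v)=0$ for all $j$, that is, $\varrho_v\xi=0$. By the choice of $B$, we get $\varrho_v\xi=0$ for *every* word $v$. So by (4.4) the term $\lambda\Phi$ vanishes at all powers of $h$, and
$$f(h^jz\,\cdot)^\vee=\lambda\,\psi(h)^j\,e\qquad\text{for all } j.$$
By (4.1) and Remark 2.4, this is zero for large $j$.

Impose (a) and (b) for all $n$ probes. Lemma 4.4 then gives $\lambda\Psi(g,\cdot)=0$ for all $g\in I^n$. The mirror conditions give $\lambda\Phi(\cdot,g')=0$ for all $g'\in J^n$. Together they imply $f(gzg')=0$, so $z\in\mathfrak K$.

It remains to count. We have $\deg\chi\le2np^2$, so one probe contributes at most $n(np)^2+np\cdot2np^2\le3n^2p^3$ conditions. The total is at most $n+2n\cdot3n^2p^3\le7n^3p^3=m$. ∎

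## 5 Deciding Regularity

**Theorem 5.1.** *The following problems are in coRP, and in particular decidable.*

1. *Given a linear system over $\mathbb Q$, is its series rational?*
2. *Given an unambiguous linear grammar, is its language regular?*

*Proof.* By Lemma 2.2 it suffices to treat (1). By Theorem 4.3 we must test whether $\dim\mathcal W\le m$.

Compute the generators $S$ of $I$ by Gaussian elimination. Compute likewise generators $S'$ of $J$ as a left ideal. Since $I$ and $J$ are two-sided, $I^n$ is spanned by $S^nF$ and $J^n$ by $FS'^n$. Let $\mathcal W_j$ be spanned by the series
$$z\mapsto f(g\,u\,z\,v\,g'),\qquad g\in S^n,\quad g'\in S'^n,\quad |u|,|v|\le j .\tag{5.1}$$
The union of the $\mathcal W_j$ is $\mathcal W$. If $\mathcal W_j=\mathcal W_{j+1}$, then $\mathcal W_j$ is closed under residuals on both sides, and so it equals $\mathcal W$. Hence $\dim\mathcal W>m$ iff $\dim\mathcal W_m>m$.

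By Lemma 2.3, any linear combination of $m+1$ of the series (5.1) with $j=m$ has a linear system of size $n_1$, a fixed polynomial in $n$. Put $N=8n_1^3$. By Proposition 3.4, $m+1$ such series are independent iff their restrictions to words shorter than $N$ are independent.

For $0\le i\le m$, define three polynomials, using fresh indeterminates for all coefficients:

- $g_i$ is a product of $n$ linear combinations of $S$, followed by $m$ affine forms;
- $g_i'$ is a product of $m$ affine forms, followed by $n$ linear combinations of $S'$;
- $z_i$ is a product of $N$ affine forms.

Consider
$$\Delta=\det\bigl(f(g_i\,z_j\,g_i')\bigr)_{0\le i,j\le m}.$$
If $\dim\mathcal W\le m$, the rows are dependent under every specialization, so $\Delta=0$. Otherwise, specialize the rows to $m+1$ independent series (5.1) and the $z_j$ to suitable words. This gives a nonzero value, so $\Delta\ne0$.

The degree of $\Delta$ is polynomial in $n$. By Lemma 2.3 we can evaluate $\Delta$ at small integers in polynomial time. All numbers that occur have polynomial bit size, because they have polynomial degree in the data. By the Schwartz–Zippel lemma [12], evaluation at a random point decides whether $\Delta=0$. The test never errs when $f$ is rational. ∎

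**Corollary 5.2.** *If an unambiguous linear grammar of size $s$ generates a regular language, then that language has a deterministic finite automaton with $2^{2^{\mathrm{poly}(s)}}$ states.*

*Proof.* Combine Lemma 2.2, Theorem 4.3(3), and the bound $2^r$ from Section 2. ∎

## 6 Multi-tape Automata

A *weighted $k$-tape automaton* has vectors $\lambda,\gamma$ and a matrix $M_a\in M_n(K)$ for each letter of $A_1\sqcup\dots\sqcup A_k$. Its behaviour $\rho(w_1,\dots,w_k)$ is the sum of $\lambda M_w\gamma$ over all interleavings $w$ of the $w_i$. The behaviour is *recognizable* if it is a finite sum of products $f_1(w_1)\cdots f_k(w_k)$ of rational series.

For an unambiguous automaton, $\rho$ is the characteristic function of the accepted relation. It is recognizable iff the relation is a finite union of products of regular languages, because a 0/1 matrix of finite rank has finitely many distinct rows. Deterministic automata are a special case.

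Here the word comes already divided into its parts, so no splitting and no probes are needed.

**Theorem 6.1.** *For fixed $k$, recognizability of weighted $k$-tape automata over $\mathbb Q$ is decidable in deterministic polynomial time.*

*Proof.* Let $I_i\subseteq K\langle A_i\rangle$ be the ideal of polynomials that have no constant term and vanish under $a\mapsto M_a$. We claim that $\rho$ is recognizable iff, for each $i$, it vanishes whenever its $i$-th argument lies in $I_i^n$.

If the condition holds, then $\rho$ factors through the tensor product of the finite-dimensional algebras $K\langle A_i\rangle/I_i^n$. So it is recognizable.

Conversely, let $\rho$ be recognizable and take $i=1$. The monoid algebra of $A_2^*\times\dots\times A_k^*$ embeds in a skew field $D$ [11]. Put $G=(1-\sum_{a\notin A_1}M_a\,a\,t)^{-1}$ and $\psi(a)=GM_a$ for $a\in A_1$. The series $\rho(g,\cdot)$ then corresponds to $\lambda\psi(g)G\gamma$. These series form a space of finite dimension, and for $g\in I_1^j$ they have order at least $j$. So they vanish for large $j$, and by (C2) they vanish for $j=n$. This proves the claim.

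To test the condition for $i$, build an automaton that reads on tape $i$ the names of $n$ right ideal generators of $I_i$, followed by an arbitrary word. It feeds the corresponding polynomial to the given automaton. Each name is read together with the first letter fed for it. The remaining letters are fed by acyclic silent moves, which can be eliminated. The result has polynomial size, and its behaviour is zero iff the condition holds. For fixed $k$, zeroness of weighted $k$-tape automata over $\mathbb Q$ is decidable in deterministic polynomial time [1]. ∎

## 7 Conclusions and Future Work

We have turned each half of a linear derivation into an effect for the other half. The two resulting automata over a skew field bound the core of any finite-state behaviour, and this decides regularity for unambiguous linear grammars.

Several questions remain. The exponents can surely be improved, and we do not know whether the test of Theorem 5.1 can be derandomized. The next natural class is that of finite-turn machines. There a two-sided residual contains products of non-rational series, and Lemma 3.2 no longer applies.

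For general weighted grammars, rationality is at least as hard as multiplicity equivalence, which is open [9]. Indeed, for a non-rational series $g$ and a fresh letter $\#$, the series $f\#g$ is rational iff $f=0$. Unambiguous grammars may well be easier, since our proof makes no use of positivity.

## A Omitted Proofs

### A.1 Proof of Lemma 2.2

Remove useless nonterminals. An unambiguous grammar then has no cycle of unit productions. Split the productions into the forms $X\to aY$, $X\to Ya$, $X\to Y$ and $X\to\epsilon$, which preserves the total weight of every word. The vector $y(w)$ of weights satisfies the equations of Definition 2.1 with an additional term $Ny(w)$ on the right. Here $N$ is the matrix of unit productions, which is nilpotent. Multiply the equations by $(1-N)^{-1}$. ∎

### A.2 Proof of Lemma 2.3

(1) Let $g$ and $g'$ have data $\alpha,\mu,\beta$ and $\alpha',\mu',\beta'$. Let $g_i$ be the polynomial computed from state $i$ to the final vector $\beta$. Let $g'_j$ be the polynomial computed from the initial vector $\alpha'$ to state $j$. Add two isolated states with $g_{p+1}=g'_0=1$ and $\beta_{p+1}=\alpha'_0=1$.

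Put $y_{ij}(z)=y(g_izg'_j)$. For $z=az'=z''b$, removing the first or the last letter gives
$$y_{ij}(z)=\sum_{c,l}\mu(c)_{il}L_c\,y_{lj}(z)+\sum_{c,l}\mu'(c)_{lj}R_c\,y_{il}(z)+\beta_iL_a\,y_{p+1,j}(z')+\alpha'_jR_b\,y_{i0}(z'').$$
The first sum increases $i$ and the second decreases $j$. So together they form a nilpotent operator, which we eliminate as in A.1. The required series is $\sum_{i,j=1}^p\alpha_i\beta'_j\,\lambda y_{ij}$.

(2) Let $g_{ij}$ be the polynomial computed from state $i$ to state $j$. Then $y(g_{ii})=\gamma$, and for $i<j$,
$$y(g_{ij})=\sum_{a,l}\mu(a)_{il}L_a\,y(g_{lj})+\sum_{b,l}\mu(b)_{lj}R_b\,y(g_{il}).$$
Evaluate these vectors in order of increasing $j-i$. Then $f(g)=\sum_{i\le j}\alpha_i\beta_j\,\lambda y(g_{ij})$. ∎

### A.3 Proof of Lemma 3.3

By (C1), choose words $u_i$ shorter than $n$ whose rows $\lambda\psi(u_i)$ form a basis of $E\lambda\psi(F)$. Select $r$ columns on which these rows form an invertible matrix $Q$. Every row $\lambda\psi(u)$ has entries in $\mathcal O$. So it suffices to show that the entries of $Q^{-1}$ have valuation at least $-n^3$.

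Consider the equation $Qx=b$, and extend $x$ by zeros to a vector in $E^n$. For each $u_i=a_1\cdots a_l$, put $x_{i,l+1}=x$ and introduce unknowns $x_{i,1},\dots,x_{i,l}\in E^n$, subject to
$$(1-\mathbf R)\,x_{i,j}=L_{a_j}x_{i,j+1}\quad(1\le j\le l),\qquad \lambda x_{i,1}=b_i .$$
This is a square system of size $s\le n+n^2(n-1)\le n^3$, and it has a unique solution. Its matrix has the form $Q_0+tQ_1$ with $Q_0,Q_1\in M_s(D)$, and $Q^{-1}$ is a block of its inverse.

Suppose that some column of this inverse has valuation $-k$ with $k>s$. Multiplying it by $t^k$ gives $\xi=\sum_i\xi_it^i$ with $\xi_i\in D^s$, such that
$$\xi_0\ne0,\qquad Q_0\xi_0=0,\qquad Q_0\xi_i=-Q_1\xi_{i-1}\quad(1\le i\le s).$$
Let $j\le s$ be least such that $\xi_j$ lies in the right $D$-span $V$ of $\xi_0,\dots,\xi_{j-1}$. Then $\dim V=j$, and $\dim Q_0V<j$ because $Q_0\xi_0=0$. The displayed equations also give $Q_1V\subseteq Q_0V$. So $Q_0+tQ_1$ maps the $E$-span of $V$ into a space of smaller dimension. This contradicts its invertibility. ∎
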